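\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[textwidth=6in,textheight=9in]{geometry}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Db}{\Delta_{\partial M}}
\newcommand{\eq}[1]{\begin{equation} #1 \end{equation}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{opr}[equation]{Open Problem}

\title{Rank and Rigidity for the Commutator of the Boundary Laplacian and the Dirichlet-to-Neumann Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

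\begin{document}
\maketitle

\begin{abstract}
The compact oriented surfaces whose boundary Laplacian commutes with the Dirichlet-to-Neumann map were classified by Speciel. We compute the rank of the commutator on every compact surface $M$, orientable or not. It is finite exactly when the boundary metric extends to a meromorphic quadratic differential, and is then determined by the zeros of that differential. In particular, the rank is at least $-4\chi(M)$, a bound attained in every conformal class when $\chi(M)\leq 0$, and flat M\"obius bands complete the list of commuting surfaces. For real-analytic manifolds of dimension $d\geq 3$, we then show that the two operators commute if and only if the boundary Laplacian extends to a second order symmetry of the interior Laplacian. This yields an explicit classification as soon as one boundary component has no nontrivial Killing tensors.
\end{abstract}

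\section{Introduction}
\label{sec: intro}

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $d\geq 2$ with nonempty boundary. It need not be orientable. Laplacians are nonnegative, $n$ denotes the outward unit normal, and functions are real valued unless they are said to be holomorphic or meromorphic. The \textit{Dirichlet-to-Neumann map} acts on $C^\infty(\partial M)$ by $\Lambda f=\partial_n u$, where
\eq{
	\Delta_M u=0\quad\text{and}\quad u|_{\partial M}=f.
}
It is a pseudodifferential operator with the same principal symbol as $\sqrt{\Db}$; see \cite{CGGS24} for background. The subject of this paper is the commutator $[\Db,\Lambda]$, which vanishes on Euclidean balls, on product cylinders, and in the following example.

\begin{exa}
	A \textit{flat M\"obius band} is, up to scaling, the quotient of the flat cylinder $[-H,H]\times\R/2\pi\Z$ by $(t,\theta)\mapsto(-t,\theta+\pi)$. Its boundary is the circle $\{t=H\}$. If $f$ is a combination of $\cos k\theta$ and $\sin k\theta$, its harmonic extension is a multiple of $\cosh(kt)f$ for even $k$, and of $\sinh(kt)f$ for odd $k$. Hence
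	\eq{
		\Lambda f=\begin{cases}k\tanh(kH)f&\text{for even }k,\\ k\coth(kH)f&\text{for odd }k,\end{cases}
	}
	and $\Lambda$ is a function of $\Db$.
\end{exa}

Girouard, Karpukhin, Levitin and Polterovich \cite[Section 2.2]{GKLP22} asked for a geometric characterization of the Riemannian manifolds with $[\Db,\Lambda]=0$. They proved that balls are the only such domains in $\R^{d\geq3}$ with connected boundary. Speciel \cite{S25} removed the connectedness assumption and took up the case of surfaces. There, the commutator depends only on the conformal class and on the boundary metric, so one works up to \textit{$\sigma$-isometry}, that is, up to conformal diffeomorphisms which preserve length along the boundary. The main theorem of \cite{S25} concerns oriented surfaces which have genus $0$ or at least three boundary components. It says that the commuting ones are $\sigma$-isometric to discs, flat cylinders or \textit{logarithmic ovals}, the last being the planar domains similar to the image of the closed unit disc under $z\mapsto\log(z-a)$, $a>1$. More recently, Speciel \cite{S26} showed that the same list is complete among all oriented surfaces. He also proved that, for metrics conformal to the Euclidean ball in dimension $d\geq3$, commutativity forces the conformal factor to be radial.

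Our main result drops orientability and, more importantly, determines the rank of the commutator on every surface. The classification becomes the case of rank zero. We need one definition.

\begin{defn}
\label{def: meromorphic}
	For a surface $M$, let $\Sigma$ be $M$ itself if $M$ is orientable, and its orientation double cover otherwise. We regard $\Sigma$ as a bordered Riemann surface. The boundary metric of $M$ is \textit{meromorphic} if there is a quadratic differential $q$ on $\Sigma$, meromorphic up to and across the boundary, which restricts on $\partial\Sigma$ to the squared arc length element $ds^2$.
\end{defn}

Such a $q$ is unique by the identity theorem. The deck involution, if there is one, therefore pulls $q$ back to $\overline q$, and we may regard the zeros and poles of $q$ as interior points of $M$.

\begin{thm}
\label{thm: main}
	Let $M$ be a smooth, compact, connected Riemannian surface with nonempty boundary, orientable or not.
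	\begin{enumerate}
		\item[(i)] The commutator $[\Db,\Lambda]$ has finite rank if and only if the boundary metric is meromorphic. In that case, if $m_1,\dots,m_\ell$ are the orders of the zeros of $q$ in $M$,
		\eq{
		\label{eq: rank}
			\rank\,[\Db,\Lambda]=4\sum_{j=1}^\ell\left\lceil\frac{m_j}{2}\right\rceil.
		}
		\item[(ii)] We always have $\rank\,[\Db,\Lambda]\geq-4\chi(M)$. As the metric varies in any given conformal class, the finite values of the rank are exactly the numbers $4k$, where $k$ is an integer with $k\geq\max(0,-\chi(M))$.
		\item[(iii)] The commutator vanishes if and only if $M$ is $\sigma$-isometric to a disc, a logarithmic oval, a flat cylinder or a flat M\"obius band.
	\end{enumerate}
\end{thm}

Part (iii) settles the question of \cite{GKLP22} in dimension two. Its oriented case is the theorem of \cite{S25,S26}, which we recover but do not use. Part (i) can be viewed as a counterpart of Kronecker's theorem that Hankel operators of finite rank have rational symbols.

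We prove Theorem \ref{thm: main} in Section \ref{sec: surfaces}. The differential $q$ comes from the product rule applied to boundary values of holomorphic functions. This device is used in \cite[Section 3]{S26} to show that $\chi(M)\geq0$ for oriented commuting surfaces, and the study of $\Lambda$ through the algebra of holomorphic functions goes back to Belishev \cite{B03}; see \cite{BK20} for the non-orientable case. The additional observation here is that $q$ extends $\Db$ to a differential operator in the interior which preserves harmonic functions, and that the commutator records exactly the singularities of this operator.

This point of view also makes sense in higher dimensions. Following \cite{E05}, call a differential operator $S$ on $M$ a \textit{symmetry} of $\Delta_M$ if $\Delta_MS=S'\Delta_M$ for some differential operator $S'$. Say that $S$ \textit{extends} $\Db$ if
\eq{
\label{eq: extends}
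	(Su)|_{\partial M}=\Db(u|_{\partial M})\quad\text{and}\quad\partial_n(Su)=\Db(\partial_nu)\quad\text{for all }u\in C^\infty(M).
}
Both are local conditions on the coefficients of $S$. We identify symmetric contravariant $2$-tensors with quadratic forms on the cotangent bundle. Such a tensor is \textit{Killing} if its Poisson bracket with $|\xi|^2$ is zero, and \textit{conformal Killing} if this bracket is divisible by $|\xi|^2$. We call $M$ \textit{real-analytic} if $M$ and $g$ are real-analytic up to the boundary.

\begin{thm}
\label{thm: symmetry}
	Let $M$ be real-analytic of dimension $d\geq3$. Then $[\Db,\Lambda]=0$ if and only if $\Db$ extends to a second order symmetry of $\Delta_M$. In that case, $M$ carries a real-analytic conformal Killing tensor $K$ which agrees along $\partial M$ with the trace-free part of $g_{\partial M}^{-1}$.
\end{thm}

For a large class of boundaries, this criterion can be turned into a list.

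\begin{thm}
\label{thm: warped}
	Let $M$ be real-analytic of dimension $d\geq3$. Suppose that some component $(N,h)$ of $\partial M$ has no Killing $2$-tensors other than the constant multiples of $h^{-1}$. Then $[\Db,\Lambda]=0$ if and only if $M$ is isometric to one of the following:
	\begin{enumerate}
		\item[(a)] a warped cylinder $([0,L]\times N,\ dt^2+\psi(t)h)$ with $\psi(0)=\psi(L)=1$;
		\item[(b)] the quotient of such a cylinder, with $\psi(L-t)=\psi(t)$, by $(t,x)\mapsto(L-t,\iota x)$, where $\iota$ is an isometric involution of $N$ without fixed points.
	\end{enumerate}
\end{thm}

The hypothesis holds if the geodesic flow of $N$ has a dense orbit, for instance if $N$ is negatively curved, since Killing tensors are first integrals. It also holds for every surface with $\chi(N)<0$. Indeed, on the orientation cover, the trace-free part of a Killing tensor is a holomorphic section of a line bundle of negative degree, and a Killing tensor which is pure trace is a constant multiple of $h^{-1}$. When $d=3$, Proposition \ref{prop: normal form} below also describes the metric near an arbitrary boundary component.

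Theorem \ref{thm: symmetry} is proved in Section \ref{sec: higher dim}. We construct the symmetry as a formal series at the boundary, using the factorization of Lee and Uhlmann \cite{LU89}. We then propagate it by analytic continuation of jets of harmonic functions, in the spirit of the work on the Calder\'on problem in \cite{LaU01,LLS20}. For the converse point of view, in which Killing tensors are used to separate variables, see \cite{DKN19}. Section \ref{sec: rigid} contains the proof of Theorem \ref{thm: warped}. It also shows that, in any dimension and without analyticity, a commuting manifold has at most two boundary components.

We have not been able to remove analyticity when $d\geq3$. What is missing resembles the continuation step in the smooth anisotropic Calder\'on problem, a solution of which was recently announced in \cite{O26}.

\begin{opr}
	Do Theorems \ref{thm: symmetry} and \ref{thm: warped} remain true for smooth metrics?
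\end{opr}

\section{Surfaces of Arbitrary Topology}
\label{sec: surfaces}

We first record some facts valid in every dimension. For a harmonic function $u\in C^\infty(M)$ with boundary value $f$, let $Tu$ be the harmonic extension of $\Db f$. Then
\eq{
\label{eq: T}
	[\Db,\Lambda]f=\Db(\partial_nu)-\partial_n(Tu).
}
We shall often use unique continuation: a harmonic function on a connected open subset of $M$ is zero if its value and normal derivative, its \textit{Cauchy data}, vanish on an open piece of $\partial M$. We also need the following form of the Runge property, due to Lax \cite{L56} and Malgrange \cite{M56}. We include the short proof.

\begin{lem}
\label{lem: runge}
	Given germs of harmonic functions at finitely many distinct interior points of $M$, and $k\geq 0$, some harmonic function in $C^\infty(M)$ has the same $k$-jets at these points.
\end{lem}
\begin{proof}
	Let $\mu$ be a distribution supported at these points which annihilates all harmonic functions in $C^\infty(M)$. By finite dimensional duality, it is enough to show that $\mu$ annihilates all harmonic germs. Solve $\Delta_Mv=\mu$ with $v|_{\partial M}=0$. Green's formula gives $\partial_nv=0$, so $v$ is supported at the given points by unique continuation. Thus $\mu(u)=\langle v,\Delta_Mu\rangle=0$ whenever $u$ is harmonic near them.
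\end{proof}

For the rest of this section, $d=2$. The bordered surface $\Sigma$ is one half of its double $X$, a closed Riemann surface. If $M$ is not orientable, the deck involution $\tau$ extends to an antiholomorphic involution of $X$ which preserves each half and has no fixed points. Primes denote derivatives with respect to positively oriented arc length on $\partial\Sigma$. The Cauchy--Riemann equations for $u+iv$ then give $v'=\partial_nu$.

\begin{prop}
\label{prop: finite rank}
	If $[\Db,\Lambda]$ has finite rank, then the boundary metric is meromorphic.
\end{prop}
\begin{proof}
	Let $\mathcal A$ be the real algebra of functions $F$ holomorphic on a neighborhood of $\Sigma$ in $X$, subject to $F\circ\tau=\overline F$ if $M$ is not orientable. The real part of any $F\in\mathcal A$ descends to a harmonic function on $M$. By Riemann--Roch, there is a meromorphic function $F_0$ on $X$ with exactly one pole, located outside $\Sigma$. Either $F_0$ or $F_0+\overline{F_0\circ\tau}$ is a nonconstant element of $\mathcal A$. Taking powers, we see that $\mathcal A$ is infinite dimensional.

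	Let $\mathcal B\subset\mathcal A$ be the subspace of those $F$ for which $F''$ is the boundary value of a function in $C^\infty(\Sigma)$ holomorphic in the interior. We claim that $\mathcal B$ has finite codimension. Write $F=u+iv$ and let $w$ be the harmonic extension of $u''$ to $\Sigma$, which is the lift of $-Tu$. Finitely many linear conditions on $F$ ensure that $u|_{\partial M}$ lies in the kernel of the commutator, and that $w$ has a single valued harmonic conjugate $w^*$. By (\ref{eq: T}), we then have
	\eq{
		(w^*)'=\partial_nw=(\partial_nu)''=v''',
	}
	so $w^*-v''$ is locally constant on $\partial\Sigma$. Finitely many further conditions make it constant. After adjusting $w^*$ by this constant, $F''$ is the boundary value of $w+iw^*$, which proves the claim.

	Pick a nonconstant $F\in\mathcal B$. The subspace $\{G\in\mathcal B: FG\in\mathcal B\}$ also has finite codimension in $\mathcal A$, so it contains a nonconstant $G$. It follows that
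	\eq{
		F'G'=\tfrac12\big((FG)''-F''G-FG''\big)
	}
	is the boundary value of some $H\in C^\infty(\Sigma)$ which is holomorphic in the interior. Since $dF\,dG$ has isolated zeros, $H\not\equiv0$. Set $q=dF\,dG/H$. This differential is meromorphic in the interior, and it restricts to $ds^2$ at the boundary points where $H\neq0$.

	It remains to examine $q$ near an arbitrary boundary point. Take a holomorphic coordinate $z$ centered there in which $\Sigma=\{\im z\geq0\}$, and write $dF\,dG=z^me(z)\,dz^2$ with $e(0)\neq0$. On the real axis $H=z^me(z)(dz/ds)^2$, which vanishes at $0$ to order exactly $m$. As $\overline\partial H=0$ up to the boundary, the Taylor series of $H$ at $0$ contains only powers of $z$. Hence $H=z^m(c+O(|z|))$ with $c\neq0$. Therefore $q/dz^2$ is holomorphic in a small half disc, continuous up to the real axis, and equal there to $(ds/dz)^2>0$. It extends across the axis by Schwarz reflection.
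\end{proof}

We next compute the rank.

\begin{prop}
\label{prop: rank}
	If the boundary metric is meromorphic, then (\ref{eq: rank}) holds.
\end{prop}
\begin{proof}
	Let $Z\subset M$ be the finite set of zeros and poles of $q$. Away from $Z$ there are local coordinates $\zeta=x+iy$ with $q=d\zeta^2$. As coordinates on $M$, they are unique up to sign, translation and complex conjugation. Thus $S=-\partial_x^2$ is a well defined operator on $M\setminus Z$, and it preserves harmonic functions. Because $q$ restricts to $ds^2$, the boundary is locally a line $\{y=\text{const}\}$, on which $x$ is arc length and $\partial_n=\pm\partial_y$. In other words, $S$ satisfies (\ref{eq: extends}).

	Let $u$ be the harmonic extension of $f$. By (\ref{eq: T}), the function $Su-Tu$ is harmonic on $M\setminus Z$, vanishes on $\partial M$, and has normal derivative $[\Db,\Lambda]f$. If this derivative is zero, then $Su=Tu$ by unique continuation. Conversely, if $Su$ extends harmonically across $Z$, then $Su=Tu$ by the maximum principle. We conclude that
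	\eq{
	\label{eq: kernel}
		[\Db,\Lambda]f=0\quad\iff\quad Su\text{ has removable singularities at all points of }Z.
	}

	Near a point of $Z$, take a holomorphic coordinate $z$ centered there, and write $q=dz^2/b(z)$ and $u=\re F$ with $F=\sum_kc_kz^k$. Then
	\eq{
		Su=-\re\left(bF_{zz}+\tfrac12b_zF_z\right).
	}
	At a pole of $q$, the function $b$ is holomorphic and the singularity is always removable. At a zero of order $m$, we may choose $z$ so that $q=z^mdz^2$, namely $z=(\frac{m+2}{2}\int_0\sqrt q)^{2/(m+2)}$. This gives
	\eq{
		Su=-\re\sum_{k\geq1}k\left(k-1-\frac m2\right)c_kz^{k-m-2}.
	}
	The real part of a meromorphic function is unbounded near a pole. So the singularity is removable precisely when $c_k=0$ for all $k$ with $1\leq k\leq m+1$ and $k\neq1+m/2$. There are $m+1$ such indices if $m$ is odd and $m$ if $m$ is even, which amounts to $4\lceil m/2\rceil$ real conditions in both cases. By Lemma \ref{lem: runge}, the conditions coming from all the zeros are linearly independent. By (\ref{eq: kernel}), their number is the codimension of the kernel of the commutator, which is its rank.
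\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
	Part (i) is the combination of Propositions \ref{prop: finite rank} and \ref{prop: rank}.

	\medskip
	\noindent\textit{Part (ii).} Suppose that the rank is finite. The differential $q$ extends to $X$ by reflection. Its divisor there has degree $-2\chi(X)=-4\chi(\Sigma)$, half of which lies in $\Sigma$. Passing to $M$, we obtain
	\eq{
	\label{eq: degree}
		\sum_jm_j-n_{\mathrm{pole}}=-2\chi(M),
	}
	where $n_{\mathrm{pole}}$ counts the poles in $M$ with multiplicity. If $n_{\mathrm{odd}}$ is the number of zeros of odd order, (\ref{eq: rank}) becomes
	\eq{
	\label{eq: rank chi}
		\rank\,[\Db,\Lambda]=-4\chi(M)+2n_{\mathrm{pole}}+2n_{\mathrm{odd}}.
	}
	The rank is thus a nonnegative multiple of $4$ which is at least $-4\chi(M)$.

	Conversely, fix $k\geq\max(0,-\chi(M))$ and put $j=k+\chi(M)\geq0$. We choose a harmonic function $\rho$, locally constant on the boundary, as follows.
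	\begin{itemize}
		\item If $j\geq1$, let $\rho$ be a sum of $j$ Dirichlet Green's functions with distinct poles.
		\item If $j=0$ and $\partial M$ is disconnected, let $\rho$ equal $1$ on one boundary component and $0$ on the others.
		\item If $j=0$ and $\partial M$ is connected, then $\chi(M)\leq0$, so $M$ has a connected double cover. As $\partial M$ is null-homologous modulo $2$, it lifts to two circles. Let $\rho$ be the harmonic function on the cover with values $1$ and $-1$ on these circles. It is odd under the deck transformation, so it is locally defined on $M$ up to sign.
	\end{itemize}
	In each case $|\partial_n\rho|>0$ by Hopf's lemma, and $d\rho$ continues across the boundary by reflection. The quadratic differential $q=-(2\partial\rho)^2$ is well defined on $\Sigma$ and restricts to $(\partial_n\rho)^2ds^2$ on $\partial\Sigma$. Its zeros have even order, and its poles in $M$ are $j$ double poles. For any metric $e^{2\varphi}g$ with $e^\varphi=|\partial_n\rho|$ on $\partial M$, Equation (\ref{eq: rank chi}) gives the rank $-4\chi(M)+4j=4k$.

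	\medskip
	\noindent\textit{Part (iii).} By (i), the commutator vanishes if and only if $q$ exists and has no zeros. In that case $n_{\mathrm{pole}}=2\chi(M)$ by (\ref{eq: degree}), so $\chi(M)$ is $0$ or $1$.

	If $\chi(M)=0$, then $|q|$ is a smooth flat metric on $M$ with geodesic boundary. It is conformal to $g$ and agrees with $g$ on $\partial M$. The universal cover of $(M,|q|)$ is a Euclidean strip, so $(M,|q|)$ is a flat cylinder or a flat M\"obius band. Conversely, on these surfaces $q=d\zeta^2$ has no zeros.

	If $\chi(M)=1$, identify $M$ conformally with the closed unit disc in such a way that the two poles are $0$ and $t\in[0,1)$. The divisor of $q$ on the Riemann sphere is then known, and
	\eq{
	\label{eq: disc}
		q=\frac{-c\,dz^2}{z(z-t)(1-tz)},\qquad\text{whose restriction to }z=e^{i\theta}\text{ is }\frac{c\,d\theta^2}{|1-tz|^2}.
	}
	Hence $c>0$. For $t=0$ this is the boundary metric of a round disc. For $t>0$ it is a constant multiple of $|d\log(z-1/t)|^2$, the boundary metric of a logarithmic oval. Conversely, (\ref{eq: disc}) provides a differential without zeros for every disc and every logarithmic oval.
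\end{proof}

\section{Manifolds of Higher Dimension}
\label{sec: higher dim}

In this section, $M$ is real-analytic and $d\geq3$. We regard $M$ as a domain in the interior of a slightly larger compact connected manifold $M_1$, to which the metric extends analytically.

Fix a component $(N,h)$ of $\partial M$ and write $P=\Delta_N$. By the Cauchy--Kovalevskaya theorem, there is a harmonic function $r$ near $N$ with $r=0$ and $\partial_nr=-1$ on $N$. The flow of $\nabla r/|\nabla r|^2$ identifies a collar of $N$ with $[0,\epsilon)\times N$. In this collar $g=\lambda(dr^2+a_r^{-1})$, where $\lambda=|\nabla r|^{-2}$ and $a_r$ is an analytic family of positive definite contravariant tensors on $N$ with $a_0=h^{-1}$. Taking determinants relative to $h$, the harmonicity of $r$ says that $\lambda^{d-2}/\det a_r$ does not depend on $r$. This quotient is $1$ at $r=0$, so
\eq{
\label{eq: collar}
	g=(\det a_r)^{1/(d-2)}\left(dr^2+a_r^{-1}\right).
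}
The volume element is $\lambda\,dr\,dV_h$, and consequently
\eq{
\label{eq: collar laplacian}
	\lambda\Delta_M=-\partial_r^2+A(r),\qquad A(r)=-\dv_h(a_r\,d\,\cdot\,),\qquad A(0)=P.
}

Primes now denote derivatives in $r$. A function $u$ is harmonic in the collar when the column $U=(u,u')^{\mathsf T}$ solves $U'=\mathsf AU$, with $\mathsf A$ as below. Define a formal power series $\mathsf T(r)$ by
\eq{
\label{eq: lax}
	\mathsf A=\begin{pmatrix}0&1\\A&0\end{pmatrix},\qquad
	\mathsf T=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix},\qquad
	\mathsf T'=[\mathsf A,\mathsf T],\qquad
	\mathsf T(0)=\begin{pmatrix}P&0\\0&P\end{pmatrix}.
}
The coefficients of $\alpha=\sum\alpha_kr^k$ and $\beta=\sum\beta_kr^k$ are differential operators on $N$. In general their orders may grow with $k$, but commutativity prevents this.

\begin{prop}
\label{prop: formal}
	Suppose that $[\Db,\Lambda]=0$. Then $\ord\alpha_k\leq2$ and $\ord\beta_k\leq1$ for all $k$. Moreover, for every harmonic $u\in C^\infty(M)$, the Taylor series of $Tu$ at $r=0$ is $\alpha u+\beta u'$.
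\end{prop}
\begin{proof}
	By (\ref{eq: T}), we have $Tu=Pu$ and $(Tu)'=Pu'$ at $r=0$. The formal series $\mathsf TU$ and $(Tu,(Tu)')^{\mathsf T}$ therefore solve the same equation $W'=\mathsf AW$ with the same initial value. This proves the last assertion.

	To bound the orders, we use the standard factorization of (\ref{eq: collar laplacian}); see \cite[Section 1]{LU89} and \cite[Chapter III]{T80}. It provides a smooth family $B(r)$ of classical pseudodifferential operators of order one on $N$, with principal symbol $a_r(\xi,\xi)^{1/2}$, such that, modulo smoothing operators, $B'=B^2-A$ and $B(0)$ is the block of $\Lambda$ acting from $N$ to $N$. We now compute with formal series in $r$ whose coefficients are pseudodifferential operators modulo smoothing operators. Write $B=\sum B_kr^k$. Our hypothesis gives $[P,B_0]=0$.

	Define $Q=\sum Q_kr^k$ by $Q'=[Q,B]$ and $Q(0)=P$. Commuting with a scalar operator of order one does not raise the order, so $\ord Q_k\leq2$ for all $k$. The column $V=(1,-B)^{\mathsf T}$ satisfies $V'=\mathsf AV+VB$. It follows that both $\mathsf TV$ and $VQ$ solve
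	\eq{
		W'=\mathsf AW+WB.
	}
	They agree at $r=0$ because $[P,B_0]=0$, so they are equal. Their first entries give $\alpha-\beta B=Q$, that is,
	\eq{
	\label{eq: recursion}
		\alpha_k-\beta_kB_0=Q_k+\sum_{j<k}\beta_jB_{k-j}.
	}

	Assume inductively that $\ord\beta_j\leq1$ for $j<k$. The right side of (\ref{eq: recursion}) then has order at most two. Suppose that $m=\max(\ord\alpha_k,\ord\beta_k+1)$ exceeds $2$. Comparing symbols of order $m$, we find
	\eq{
		\sigma_m(\alpha_k)=\sigma_{m-1}(\beta_k)\,|\xi|.
	}
	Since $\alpha_k$ and $\beta_k$ are differential operators, the two sides have opposite parities under $\xi\mapsto-\xi$. Both must vanish, contrary to the definition of $m$.
\end{proof}

We do not need to prove that these series converge. Instead, we express the existence of $S$ as the vanishing of a determinant which is defined on all of $M$.

\begin{proof}[Proof of Theorem \ref{thm: symmetry}]
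	If a symmetry $S$ extends $\Db$ and $u$ is harmonic, then $Su$ is harmonic with the same boundary value as $Tu$. Thus $Su=Tu$, and the commutator vanishes by (\ref{eq: extends}) and (\ref{eq: T}). Note that this direction does not use analyticity.

	Assume now that $[\Db,\Lambda]=0$. Let $\mathcal H$ be the space of harmonic functions on $M$ which are analytic up to the boundary. The harmonic extension of an analytic boundary value belongs to $\mathcal H$ by \cite{MN57}, so $T\mathcal H\subset\mathcal H$. Let $J\to M$ be the analytic vector bundle whose fiber at $x$ consists of the $2$-jets $j^2u(x)$ with $\Delta_Mu(x)=0$, and let $\nu$ be its rank. By Cauchy--Kovalevskaya, each element of $J_x$ is the jet of a harmonic germ. Lemma \ref{lem: runge}, applied in $M_1$, shows that it is the jet of an element of $\mathcal H$. This holds at every $x\in M$, including boundary points. Observe also that a second order operator annihilates $J_x$ if and only if it is a multiple of $\Delta_M$ at $x$.

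	For $u_0,\dots,u_\nu\in\mathcal H$, consider the analytic section
	\eq{
		D=\sum_{i=0}^\nu(-1)^i(Tu_i)\;j^2u_0\wedge\dots\wedge\widehat{j^2u_i}\wedge\dots\wedge j^2u_\nu
	}
	of the line bundle $\bigwedge^\nu J$. If $T$ is replaced by a differential operator of order at most two, this expression vanishes, as it is then an alternating multilinear function of $\nu+1$ vectors in a space of dimension $\nu$. By Proposition \ref{prop: formal}, for every $k$ the operator $\sum_{j<k}r^j(\alpha_j+\beta_j\partial_r)$ has order at most two, and it agrees with $T$ on each $u_i$ up to $O(r^k)$. So $D$ vanishes to infinite order along $N$. Since $M$ is connected, $D\equiv0$.

	Near any point of $M$, choose $u_1,\dots,u_\nu\in\mathcal H$ whose jets form a frame of $J$. For $u_0\in\mathcal H$, write $j^2u_0=\sum c_i\,j^2u_i$. The identity $D=0$ then reads $Tu_0=\sum c_i\,Tu_i$. Hence $Tu_0(x)$ is a linear function of $j^2u_0(x)\in J_x$, which depends analytically on $x$. There is therefore a unique differential operator $S_0$ on $M$ of order at most two, with trace-free principal symbol $K$, such that
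	\eq{
	\label{eq: S0}
		Tu=S_0u\quad\text{for all }u\in\mathcal H,
	}
	and its coefficients are analytic.

	We check that $S_0$ is a symmetry. The operator $\Delta_MS_0$ annihilates $\mathcal H$, hence all harmonic germs by Lemma \ref{lem: runge}. In local analytic coordinates, divide to get $\Delta_MS_0=S_0'\Delta_M+R$, where $R$ has degree at most one in $\partial_{x_1}$. Harmonic germs with arbitrary analytic Cauchy data on $\{x_1=\text{const}\}$ exist, so $R=0$. The quotient $S_0'$ is unique and thus globally defined. Taking principal symbols in $[\Delta_M,S_0]=(S_0'-S_0)\Delta_M$ shows that $K$ is conformal Killing.

	Finally, set $S=S_0+c\Delta_M$, with $c\in C^\infty(M)$ chosen so that $S$ has no $\partial_r^2$ term in a collar of each boundary component. This is again a symmetry. Near a component $N$ we have $(S-P)u=Tu-Pu=O(r^2)$ for all $u\in\mathcal H$. A second order operator without $\partial_r^2$ term which annihilates $J_x$ is zero at $x$. Applying this at the points of $N$, first to $S-P$ and then to $(S-P)/r$, we see that the coefficients of $S-P$ are $O(r^2)$. This implies (\ref{eq: extends}). It also shows that $S$ has principal symbol $h^{-1}$ along $N$, so that $K$ is the trace-free part of $h^{-1}$ there.
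\end{proof}

\section{Boundary Geometry and Rigidity}
\label{sec: rigid}

We begin with a restriction which needs no analyticity. For oriented surfaces, it was obtained in \cite{S25} by a study of nodal sets.

\begin{prop}
	If $M$ is smooth, of any dimension, and $[\Db,\Lambda]=0$, then $\partial M$ has at most two components.
\end{prop}
\begin{proof}
	Suppose that $N_1,N_2,N_3$ are distinct components, and let $u_i$ be the harmonic extension of the indicator function of $N_i$. The map $\Lambda$ preserves $\ker\Db$, so $u_2$ and $u_3$ vanish on $N_1$ and have constant normal derivatives there. Some nontrivial combination of them has zero Cauchy data on $N_1$, and hence vanishes identically. This contradicts their boundary values on $N_2$ and $N_3$.
\end{proof}

We return to the setting of Section \ref{sec: higher dim}. Say that $N$ satisfies \textit{Carter's condition} if $\dv_h(\kappa\,d\,\cdot\,)$ commutes with $P$ for every Killing $2$-tensor $\kappa$ on $N$. This is trivially so under the hypothesis of Theorem \ref{thm: warped}. By a theorem of Carter \cite{C77} (see also \cite[Theorem 6]{Ma19}), the two operators commute whenever the Killing tensor $\kappa$ commutes with the Ricci tensor as an endomorphism. The condition therefore holds for all surfaces and all Einstein manifolds. In particular, it is automatic when $d=3$.

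\begin{prop}
\label{prop: normal form}
	Let $M$ be real-analytic, with $d\geq3$ and $[\Db,\Lambda]=0$, and let $N$ be a boundary component satisfying Carter's condition. Then the metric near $N$ has the form (\ref{eq: collar}), where every $a_r$ is a Killing tensor of $N$.
\end{prop}
\begin{proof}
	Expand $A=\sum A_kr^k$. Assume that $[A_j,P]=0$ for $j<k$, and put $Y=[A_k,P]$. By (\ref{eq: lax}), the series $\mathsf E=\mathsf T-\mathsf T(0)$ vanishes at $r=0$ and solves
	\eq{
		\mathsf E'=[\mathsf A,\mathsf E]+\begin{pmatrix}0&0\\ {[A,P]}&0\end{pmatrix}.
	}
	Hence $\gamma=r^{k+1}Y/(k+1)+O(r^{k+2})$ and $\beta=O(r^{k+2})$. Since $\alpha'=\gamma-\beta A$, we obtain $Y=(k+1)(k+2)\alpha_{k+2}$. By Proposition \ref{prop: formal}, the third order symbol of $Y$ vanishes. This means that the $k$th Taylor coefficient of $a_r$ is Killing, and Carter's condition gives $Y=0$. By induction all Taylor coefficients of $a_r$ are Killing, and analyticity finishes the proof.
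\end{proof}

No further restriction is possible in the smooth category. Indeed, let $N$ satisfy Carter's condition, and take any smooth family of positive definite Killing tensors $a_r$, $0\leq r\leq L$, with $a_0=a_L=h^{-1}$. For the metric (\ref{eq: collar}) on $[0,L]\times N$, the operator $P$ commutes with $\lambda\Delta_M$. It is thus a symmetry extending $\Db$, and $[\Db,\Lambda]=0$.

\begin{proof}[Proof of Theorem \ref{thm: warped}]
	On the manifolds in (a) and (b), the operator $\Delta_N$ is well defined, commutes with $\Delta_M$, and extends $\Db$. So the commutator vanishes.

	Conversely, suppose that $[\Db,\Lambda]=0$. By Proposition \ref{prop: normal form}, each $a_r$ is a constant multiple of $h^{-1}$. In terms of the distance $t$ to $N$, the metric near $N$ is therefore $dt^2+\psi(t)h$, with $\psi(0)=1$. For $u\in\mathcal H$, the functions $Pu$ and $Tu$ are harmonic in this collar and have the same Cauchy data, so they coincide. By (\ref{eq: S0}), the tensor $K$ is the trace-free part of $h^{-1}$ throughout the collar. As an endomorphism,
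	\eq{
	\label{eq: eigenvalues}
		K=-\frac{d-1}{d}\,\psi(t)\ \text{ on }\R\partial_t,\qquad K=\frac1d\,\psi(t)\ \text{ on }TN.
	}

	Let $\Phi(t,x)=\exp_x(-tn)$. Let $L$ be the largest number such that $\Phi$ embeds $[0,L)\times N$ as an open subset of $M$ which meets $\partial M$ only in $N$. For $t<L$, and by continuity for $t=L$, the point $\Phi(t,x)$ is at distance $t$ from $N$. In particular $L$ is finite, and $\Phi$ continues analytically, with values in $M_1$, slightly beyond $t=L$. By analyticity, $\psi$ continues as well and $\Phi^*g=dt^2+\psi(t)h$ on the whole domain.

	We claim that $\psi(L)>0$. Otherwise $\Phi(L,\cdot)$ is a constant $p$, and $\Phi(L-t,x)=\exp_p(t\theta(x))$ for a smooth map $\theta$ from $N$ to the unit sphere of $T_pM_1$. This map is injective, and it pulls the round metric back to $\lim_{t\to0}t^{-2}\psi(L-t)\,h$. So $N$ is a round sphere of dimension at least two. The square of a rotation field is then a Killing tensor, contrary to our hypothesis.

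	Thus $\Phi$ is a local isometry up to and across $t=L$, and (\ref{eq: eigenvalues}) persists on $[0,L]\times N$ by analyticity. Near $N_L=\Phi(\{L\}\times N)$, the tensor $K$ has exactly one negative eigenvalue. Let $E$ be the hyperplane field orthogonal to the corresponding eigenline. Every local sheet of $N_L$ is everywhere tangent to $E$, and so is $\partial M$ by Theorem \ref{thm: symmetry}. Two hypersurfaces which are everywhere tangent to $E$ coincide near any common point. By the maximality of $L$, one of the following cases occurs.

	\medskip
	\noindent Case 1: $N_L$ meets $\partial M$. The set of $x$ with $\Phi(L,x)\in\partial M$ is closed, and it is open by the remark just made. Hence it is all of $N$. The geodesics $\Phi(\cdot,x)$ arrive with velocity equal to the outward normal, so $\Phi(L,\cdot)$ is injective. The image of $[0,L]\times N$ is open and closed in $M$, and therefore $M=[0,L]\times N$. By Theorem \ref{thm: symmetry}, $K$ has eigenvalue $1/d$ on $T\partial M$. Comparing with (\ref{eq: eigenvalues}) gives $\psi(L)=1$, which is (a).

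	\medskip
	\noindent Case 2: $N_L$ lies in the interior and $\Phi(L,x)=\Phi(L,y)$ for some $x\neq y$. The two geodesics arrive with distinct unit velocities normal to $E$, so these velocities are opposite. In particular, each $x$ has at most one such partner $y$. The set of points with a partner is closed, because $\Phi(L,\cdot)$ is locally injective and $N$ is compact. It is open because the two sheets coincide locally. Every $x\in N$ thus has a partner $\iota x$, and $\iota$ is an involution without fixed points. It is an isometry since $\Phi(L,\cdot)^*g=\psi(L)h$. We have $\Phi(L+t,x)=\Phi(L-t,\iota x)$, whence $\psi(L+t)=\psi(L-t)$. Again the image of $[0,L]\times N$ is open and closed in $M$. So $M$ is the quotient of $[0,2L]\times N$ by $(t,x)\mapsto(2L-t,\iota x)$, which is (b) with $2L$ in place of $L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B03} M.~I. Belishev. The Calder\'on problem for two-dimensional manifolds by the BC-method. \textit{SIAM J. Math. Anal.}, 35:172--182, 2003.

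\bibitem{BK20} M.~I. Belishev and D.~V. Korikov. On the EIT problem for nonorientable surfaces. arXiv:2009.08367, 2020.

\bibitem{C77} B.~Carter. Killing tensor quantum numbers and conserved currents in curved space. \textit{Phys. Rev. D}, 16:3395--3414, 1977.

\bibitem{CGGS24} B.~Colbois, A.~Girouard, C.~Gordon, and D.~Sher. Some recent developments on the Steklov eigenvalue problem. \textit{Rev. Mat. Complut.}, 37:1--161, 2024.

\bibitem{DKN19} T.~Daud\'e, N.~Kamran, and F.~Nicoleau. Separability and symmetry operators for Painlev\'e metrics and their conformal deformations. \textit{SIGMA}, 15:069, 2019.

\bibitem{E05} M.~Eastwood. Higher symmetries of the Laplacian. \textit{Ann. of Math.}, 161:1645--1665, 2005.

\bibitem{GKLP22} A.~Girouard, M.~Karpukhin, M.~Levitin, and I.~Polterovich. The Dirichlet-to-Neumann map, the boundary Laplacian, and H\"ormander's rediscovered manuscript. \textit{J. Spectr. Theory}, 12:195--225, 2022.

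\bibitem{LLS20} M.~Lassas, T.~Liimatainen, and M.~Salo. The Poisson embedding approach to the Calder\'on problem. \textit{Math. Ann.}, 377:19--67, 2020.

\bibitem{LaU01} M.~Lassas and G.~Uhlmann. On determining a Riemannian manifold from the Dirichlet-to-Neumann map. \textit{Ann. Sci. \'Ecole Norm. Sup.}, 34:771--787, 2001.

\bibitem{L56} P.~D. Lax. A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations. \textit{Comm. Pure Appl. Math.}, 9:747--766, 1956.

\bibitem{LU89} J.~M. Lee and G.~Uhlmann. Determining anisotropic real-analytic conductivities by boundary measurements. \textit{Comm. Pure Appl. Math.}, 42:1097--1112, 1989.

\bibitem{M56} B.~Malgrange. Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution. \textit{Ann. Inst. Fourier}, 6:271--355, 1956.

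\bibitem{Ma19} V.~S. Matveev. Quantum integrability for the Beltrami-Laplace operators of projectively equivalent metrics of arbitrary signatures. arXiv:1906.06757, 2019.

\bibitem{MN57} C.~B. Morrey and L.~Nirenberg. On the analyticity of the solutions of linear elliptic systems of partial differential equations. \textit{Comm. Pure Appl. Math.}, 10:271--290, 1957.

\bibitem{O26} OpenAI. Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{S25} R.~Speciel. Surfaces with commuting boundary Laplacian and Dirichlet-to-Neumann map. \textit{J. Spectr. Theory}, 2026. DOI 10.4171/JST/617; arXiv:2503.00270.

\bibitem{S26} R.~Speciel. Geometric rigidity from the Dirichlet-to-Neumann operator. arXiv:2608.05577, 2026.

\bibitem{T80} F.~Treves. \textit{Introduction to Pseudodifferential and Fourier Integral Operators}, volume~1. Plenum Press, 1980.

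\end{thebibliography}

\end{document}
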